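\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}

\title{Elliptic Hypergeometric Sum/Integrals and\\ Cardy Growth of the Supersymmetric Lens Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

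\begin{abstract}
We prove a lower bound of Cardy type for balanced elliptic hypergeometric sum/integrals of any dimension. The bound is read off from the supersymmetric Casimir energy, and it requires no assumption about saddle points. We apply it to the $S^1\times S^3/\Z_r$ index of a four-dimensional $\cN=1$ gauge theory with any semisimple gauge group and any anomaly-free matter, chiral or not, with $R$-charges in $(0,2)$. If $3c\neq2a$ and the index is not identically zero, then the entropy of its coefficients up to charge $J$ has exact order $J^{2/3}$, as in the free theory. For $r=1$ we show that the exponent predicted by the four-dimensional Cardy formula is reached or exceeded near roots of unity of order $m$, for a set of $m$ with bounded gaps.
\end{abstract}

\section{Introduction}

Elliptic hypergeometric integrals are contour integrals of products of elliptic gamma functions \cite{RainsT,Rui,Spi}. Dolan and Osborn \cite{DO} recognised that the $S^1\times S^3$ index \cite{KMMR,Rom} of a four-dimensional $\cN=1$ gauge theory is an integral of this kind. On $S^1\times S^3/\Z_r$ the index also contains a sum over holonomies \cite{BNY,RW}, and becomes a sum/integral. Kels and Yamazaki \cite{KY} proved the sum/integral transformations that express Seiberg duality for unitary and symplectic groups, and asked about other groups and other matter. Here we study the lens index of a general gauge theory, and ask how many of the states of the theory it detects.

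The index is a count with signs,
\[
\cI(\sigma,\tau)=\sum_{j_1,j_2}\Omega(j_1,j_2)\,p^{j_1}q^{j_2},\qquad p=e^{2\pi i\sigma},\quad q=e^{2\pi i\tau}.
\]
Without the signs, the logarithm of the number of states with $j_1+j_2\le2J$ would have order $J^{2/3}$. For real $p,q\to1$ bosons and fermions cancel almost completely \cite{Ard,DH,DK,RainsL}, and for a long time the index was thought to be much smaller than this. After work on $\cN=4$ Yang--Mills theory and black holes \cite{CKKN}, Kim, Kim and Song \cite{KKS} and Cabo-Bizet, Cassani, Martelli and Murthy \cite{CCMM} proposed a four-dimensional Cardy formula for complex nomes. In terms of the central charges $a$ and $c$, the formula and the corresponding entropy are
\begin{equation}\label{cardy}
\log\cI(1+\epsilon_1,\epsilon_2)\sim-\frac{4\pi i\,(3c-2a)}{27\,\epsilon_1\epsilon_2},\qquad
S_{\rm Cardy}(J)=\sqrt3\,\pi\,\big(2|3c-2a|\big)^{1/3}J^{2/3}.
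\end{equation}
Subleading terms were found in \cite{AFS,CK}. Near roots of unity of order $m$ there are similar contributions, with the exponent divided by $m^3$ \cite{AM,CB}.

These derivations compute the contribution of one saddle point of the holonomy integral. To learn anything about the index itself, even a lower bound, one has to control the rest of the integral. For particular classes of theories the saddle has been shown to dominate, analytically or numerically. For a general theory, dominance was conjectured in \cite{KKS} and left open in \cite{CK}. We know of no earlier lower bound that holds for all gauge groups and matter representations.

Our main result is such a bound. Consider any anomaly-free gauge theory with semisimple gauge group, with $R$-charges in $(0,2)$, and with $3c\ne2a$. We prove that its index, and each of its non-zero lens indices, satisfies
\begin{equation}\label{intro}
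C^{-1}J^{2/3}\le\log\sum_{j_1+j_2\le 2J}|\Omega(j_1,j_2)|\le CJ^{2/3}
\end{equation}
for some $C$ and all large $J$. Thus an 't~Hooft anomaly prevents cancellations from lowering the order of growth. At a unitary fixed point one has $3c\ge2a$ \cite{HM}, and equality is expected only for free vector multiplets. Behind \eqref{intro} is a sharper statement. There is an explicit integer $D$, depending on the theory, such that among any $D$ consecutive orders $m$ the predicted exponent, with its exact constant, is reached or exceeded.

This falls short of \eqref{cardy} itself. We do not show that $m=1$ can be taken, and we do not prove a matching upper bound on the constant. For the $S^3$ index, the explicit entropy bound that we obtain is $S_{\rm Cardy}/D$, along a sequence of $J$.

The proof follows the pattern of Cardy's argument in two dimensions, where a modular transformation turns the vacuum energy into high temperature growth. Such a mechanism was anticipated in \cite{KKS}. Gadde \cite{Gad} gave a physical derivation of the Cardy formula from ${\rm SL}(3,\Z)$ modularity, building on \cite{FV} and on the factorisation of indices into holomorphic blocks \cite{NP,Pee,Yos}. A general modular factorisation was conjectured in \cite{JLLL}. Factorisation is delicate, because the residue series need not converge \cite{KrS,SpiS} and poles may collide. We use only one consequence of it, which survives all degenerations: a certain infinite matrix of modular images of the index has finite rank. We prove this in general. We then choose a vanishing minor in which one entry is governed by the Casimir energy, the other entries of its column are Cardy limits, and all remaining columns are negligible.

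Section~\ref{sec:defs} defines the class of sum/integrals. Section~\ref{sec:rank} proves the finite rank property, and Section~\ref{sec:cardy} deduces the lower bound. Section~\ref{sec:susy} applies the results to gauge theories.

\section{Definitions}\label{sec:defs}

Write $e(z)=e^{2\pi iz}$, and let $\HH$ be the upper half-plane. For $\sigma,\tau\in\HH$ and real $j$, put $p^j=e(j\sigma)$ and $q^j=e(j\tau)$. The letter $C$ denotes positive constants that may change from line to line. The elliptic gamma function is
\[
\Gamma(u;\sigma,\tau)=\prod_{j,k\ge0}\frac{1-e(-u)p^{j+1}q^{k+1}}{1-e(u)p^jq^k}.
\]
Its poles form the set $\Z-\Z_{\ge0}\sigma-\Z_{\ge0}\tau$, and its zeros form the set $\Z+\Z_{>0}\sigma+\Z_{>0}\tau$. It satisfies $\Gamma(u+\sigma)=\theta(u;\tau)\Gamma(u)$, where $\theta(u;\tau)=(e(u);q)_\infty(qe(-u);q)_\infty$.

We attach to it the supersymmetric Casimir factor (cf.\ \cite{ACM}). With $x=u-(\sigma+\tau)/2$, let
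\[
E(u;\sigma,\tau)=\frac{x^3-x(\sigma^2+\tau^2)/4}{6\sigma\tau},\qquad
G(u;\sigma,\tau)=e\big(E(u;\sigma,\tau)\big)\,\Gamma(u;\sigma,\tau).
\]
If $\eta$ is the Dedekind function, the product formula gives
\begin{equation}\label{refl}
G(u)G(\sigma+\tau-u)=1,\qquad G(\sigma+\tau+u)=2\pi i\,\eta(\sigma)\eta(\tau)\,u+O(u^2).
\end{equation}
On the connected domain $\U=\{(\sigma,\tau):\sigma,\tau,\tau/\sigma\in\HH\}$, the modular relation of Felder and Varchenko \cite[Theorem~4.1]{FV} takes the form
\begin{equation}\label{FV}
G(u;\sigma,\tau)=e\Big({-}\frac{12x^2+4x-\sigma^2-\tau^2}{48\sigma\tau}\Big)\,
\frac{\Gamma\big(\frac u\sigma;\frac\tau\sigma,-\frac1\sigma\big)}{\Gamma\big(\frac{u-\sigma}\tau;-\frac1\tau,-\frac\sigma\tau\big)}.
\end{equation}
For integers $m,l\ge0$ put
\[
d_{ml}=1+m\sigma-l\tau,\qquad T_{ml}(\sigma,\tau)=(\sigma/d_{ml},\,\tau/d_{ml}).
\]
On $\U$ both $d_{ml}/\sigma$ and $d_{ml}/\tau$ have negative imaginary part. Hence $T_{ml}$ is an open embedding of $\U$ into itself. Moreover $T_{ml}T_{m'l'}=T_{m+m',\,l+l'}$.

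Now fix \emph{weights} $w_1,\dots,w_N\in\Z^n$ and a vector $\nu\in\Z^n$. Let $t=(t_1,\dots,t_N)\in\C^N$ and $x_i=t_i-(\sigma+\tau)/2$. The parameters $(t,\sigma,\tau)$ are \emph{balanced} if, for all $z\in\C^n$,
\begin{gather}
\sum_i(w_i\cdot z)^3=0,\qquad\sum_iw_i=0,\label{bal1}\\
\sum_ix_i(w_i\cdot z)^2=0,\qquad\sum_ix_i^2w_i=2\sigma\tau\,\nu.\label{bal2}
\end{gather}
These are anomaly cancellation conditions, cf.\ \cite{SV}. They are unchanged when $(t,\sigma,\tau)$ is rescaled. Given \eqref{bal1}, condition \eqref{bal2} is equivalent to
\begin{equation}\label{bal3}
\sum_iE(t_i+w_i\cdot z)=\sum_iE(t_i)+\nu\cdot z.
\end{equation}
So $\Phi(z)=\prod_iG(t_i+w_i\cdot z;\sigma,\tau)$ is $\Z^n$-periodic. For $t_i\in\HH$ we define the balanced integral
\begin{equation}\label{Zdef}
Z(t;\sigma,\tau)=\big(\eta(\sigma)\eta(\tau)\big)^n\int_{[0,1]^n}\Phi(z)\,dz.
\end{equation}
If $w_{\max}\ge2$ is an integer that bounds the Euclidean lengths of the weights, we put
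\begin{equation}\label{Ddef}
D(Z)=\big((N+3n(n+1))\,w_{\max}^3\big)^n.
\end{equation}

Call the integral \emph{admissible} if $t_i=\alpha_i\sigma+\alpha_i'\tau$ with real constants $0<\alpha_i,\alpha_i'\le1$, and the parameters are balanced for all $\sigma,\tau$. It is then a holomorphic function on $\HH^2$. Its \emph{Casimir exponent} is $\sum_iE(t_i)+n(\sigma+\tau)/24$. An \emph{admissible sum/integral} is a finite sum
\begin{equation}\label{Idef}
I(\sigma,\tau)=e(-\cE(\sigma,\tau))\sum_yc_yZ_y(\sigma,\tau),\qquad c_y\in\C,
\end{equation}
where each $Z_y$ is an admissible integral whose Casimir exponent differs from $\cE$ by a real linear form in $\sigma,\tau$. Then $\sigma\tau\cE$ is a real cubic form. We define the numbers $A$ and $D$ by
\begin{equation}\label{Adef}
\cE(\sigma,\tau)=A\,\frac{\sigma^2}\tau+O(|\sigma|)\quad(\sigma\to\infty),\qquad D=\sum_yD(Z_y).
\end{equation}

\begin{Lemma}\label{lem:upper}
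An admissible sum/integral has an expansion $I=\sum\Omega(j_1,j_2)p^{j_1}q^{j_2}$, where $j_1$ and $j_2$ range over closed discrete subsets of $\R$ that are bounded below. On $\HH^2$,
\begin{equation}\label{upper}
\log\sum\big|\Omega(j_1,j_2)p^{j_1}q^{j_2}\big|\le C\Big(1+\frac1{\im\sigma}\Big)\Big(1+\frac1{\im\tau}\Big)+C\im(\sigma+\tau).
\end{equation}
\end{Lemma}

\begin{proof}
Each term of \eqref{Idef} is a monomial in $p,q$ times the constant term in $z$ of
\[
(p;p)_\infty^n(q;q)_\infty^n\,e(\nu\cdot z)\prod_i\Gamma(t_i+w_i\cdot z).
\]
Expand all products. The exponents of $p$ lie in the semigroup generated by the non-negative numbers $1$, $\alpha_i$, $1-\alpha_i$, and similarly for $q$. The expansion of one gamma function is majorised by $\prod_{j,k\ge0}(1+|p|^j|q|^k)/(1-|p|^{j+\alpha}|q|^{k+\alpha'})$. The logarithm of this product is at most
\[
\frac1{(1-|p|)(1-|q|)}+\sum_{k\ge1}\frac1k\,\frac{|p|^{k\alpha}}{1-|p|^k}\,\frac{|q|^{k\alpha'}}{1-|q|^k}.
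\]
The $k$-th term is at most $C/(k^3\im\sigma\im\tau)$. The factors $(p;p)_\infty$ and $(q;q)_\infty$ contribute at most $C/\im\sigma+C/\im\tau$.
\end{proof}

\section{The finite rank property}\label{sec:rank}

\subsection{Main theorem}

\begin{Theorem}\label{thm:rank}
Let $(t,\sigma,\tau)$ be balanced, with $(\sigma,\tau)\in\U$. Let $m$ and $l$ range over two finite sets of non-negative integers, and suppose that all $t_i/d_{ml}$ lie in $\HH$. Then the matrix with entries
\[
Z_{ml}=Z\big(t/d_{ml};\,\sigma/d_{ml},\,\tau/d_{ml}\big)
\]
has rank at most $D(Z)$.
\end{Theorem}

\subsection{Corollary}

\begin{Corollary}\label{cor:rank}
Let $I\not\equiv0$ be an admissible sum/integral, and let $M_{ml}=(e(\cE)I)\circ T_{ml}$ for $m,l\ge0$. Over the field of meromorphic functions on $\U$, the matrix $(M_{ml})$ has rank $\rho$ with $1\le\rho\le D$. No minor formed from $\rho$ consecutive rows and $\rho$ consecutive columns vanishes identically.
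\end{Corollary}

\begin{proof}
The bound $\rho\le D$ follows from Theorem~\ref{thm:rank}. Pull-back by $T_{10}$ is an injective endomorphism of the field, and it sends each row to the next. Suppose that row $k$ lies in the span of rows $0,\dots,k-1$. By induction every row lies in that span, so $k\ge\rho$. Thus the first $\rho$ rows are independent, and by pull-back so are any $\rho$ consecutive rows. The same holds for columns. In a matrix of rank $\rho$, any $\rho$ independent rows and $\rho$ independent columns meet in an invertible submatrix.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}

The rank bound is a closed condition, so it is enough to prove it for parameters that approximate the given ones. We choose them so that the integral is a convergent sum of simple residues.

Let $K=\Q(2^{1/3}e^{2\pi i/3})$. This cubic field is dense in $\C$. We call balanced parameters \emph{generic} if the following conditions hold.
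\begin{enumerate}
\item[(G1)] The numbers $1,\sigma,\tau$ form a basis of $K$ over $\Q$.
\item[(G2)] For each relation $\sum\gamma_iw_i=0$ with coprime integer coefficients and minimal non-empty support, there is a $C$ such that
\[
\Big|\im\Big(\sum_i\gamma_it_i+j\sigma+k\tau\Big)\Big|\ge C^{-1}(1+|j|+|k|)^{-3}\qquad\text{for all }j,k\in\Z.
\]
\item[(G3)] The vector $\xi=\sum_i|x_i|^2w_i-2\re(\sigma\bar\tau)\,\nu$ lies in no proper subspace of $\R^n$ spanned by weights.
\end{enumerate}
Rescaling the parameters multiplies $\xi$ by a positive number.

To gain room for perturbation we add trivial factors. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For each $w\in\{e_j\}\cup\{e_j+e_k:j<k\}$ and each $\vartheta\in\{-\frac14,0,\frac14\}$, append two factors to $\Phi$, with
\begin{equation}\label{extra}
(w_i,x_i)=\pm\big(w,\vartheta(\sigma+\tau)\big).
\end{equation}
By \eqref{refl} their product is $1$. The balancing conditions and the conditions $t_i/d_{ml}\in\HH$ are preserved. There are now $N'=N+3n(n+1)$ factors.

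\begin{Lemma}\label{lem:generic}
The enlarged parameters are a limit of balanced parameters $(t,\sigma,\tau)$ for which each of the finitely many points $(t,\sigma,\tau)/d_{ml}$ is generic.
\end{Lemma}

\begin{proof}
For fixed $\sigma,\tau$, the equations \eqref{bal2} define a variety $X\subset\C^{N'}$. A linear combination of their differentials has the form
\begin{equation}\label{conormal}
\sum_i\big(Q(w_i)+x_i\ell(w_i)\big)\,dx_i,
\end{equation}
where $Q$ is a quadratic form and $\ell$ is a linear form. If $(Q,\ell)\ne0$, then $(Q(w),\ell(w))\neq0$ for some $w$ in \eqref{extra}. At the given point, the coefficient in \eqref{conormal} is then non-zero for at least two values of $\vartheta$, hence for at least four indices with $w_i=\pm w$.

This has two consequences. First, the differentials are independent, so near the given point $X$ is smooth and varies smoothly with $(\sigma,\tau)$. Second, a minimal relation involves at most two proportional weights, so $\sum\gamma_i\,dx_i$ is not of the form \eqref{conormal}. Hence $\sum\gamma_it_i$ is a submersion on $X$ near the point.

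Next let $\ell\ne0$ be a real linear form, and choose $e_j$ with $\ell(e_j)\ne0$. There is a non-zero tangent vector $\dot x$ to $X$ supported on the three appended indices with weight $e_j$, because only the two conditions $\sum\dot x_i=\sum x_i\dot x_i=0$ are imposed. On this vector the Levi form of $\ell(\xi)$ equals $\ell(e_j)\sum|\dot x_i|^2\ne0$. So $\ell(\xi)$ is a non-constant real analytic function on $X$.

Only finitely many $\gamma$ and $\ell$ are relevant, and the non-vanishing conditions above are open. They therefore persist when $(\sigma,\tau)$ is moved to a nearby pair satisfying (G1), and such pairs are dense. Every $(\sigma,\tau)/d_{ml}$ then satisfies (G1) too. Near our point, (G3) holds almost everywhere on $X$. So does (G2), for each $d_{ml}$, since $\sum_{j,k}(1+|j|+|k|)^{-3}$ converges.
\end{proof}

The next estimate rests on equidistribution, which was used for elliptic hypergeometric series with special bases in \cite{KrS}.

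\begin{Lemma}\label{lem:gamma}
Assume {\rm(G1)}. Then $\Z+\Z\sigma+\Z\tau$ is dense in $\C$. Let $P$ be the set of poles of $\Gamma$. For every $\delta>0$ there is a $C$ such that
\[
|\Gamma(u;\sigma,\tau)|\le C\,\frac{\exp\big(2\pi E(\im u;\im\sigma,\im\tau)+\delta|\im u|\big)}{\min\{1,\dist(u,P)\}}.
\]
In particular, the residues of $\Gamma$ obey this bound without the denominator.
\end{Lemma}

\begin{proof}
The norms of the non-zero elements of $\Z+\Z\sigma+\Z\tau\subset K$ are bounded away from zero. The norm of an element is the square of its modulus times its real conjugate. Therefore
\[
|j\sigma+k\tau+k'|\ge C^{-1}(|j|+|k|+|k'|)^{-1/2}
\]
for all non-zero $(j,k,k')\in\Z^3$. It follows that any $L$ consecutive points of a progression with step $\sigma$ are $C^{-1}L^{-1/2}$-separated on the torus $\C/(\Z+\Z\tau)$. For large $L$ such points cannot lie on a fixed finite union of circles. So the progression is dense, and translation by $\sigma$ is uniquely ergodic.

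Let $B_2(s)=s^2-s+\frac16$ and $g(u)=\log|\theta(u;\tau)|-\pi\im\tau\,B_2(\im u/\im\tau)$. The function $g$ is defined on the torus. It has mean zero by Jensen's formula, and $g(u)=\log\dist(u,\Z+\Z\tau)+O(1)$. The function
\[
f(u)=\log|\Gamma(u)|-2\pi E(\im u;\im\sigma,\im\tau)
\]
satisfies $f(u+\sigma)-f(u)=g(u)$, and it is bounded on the strip $\frac12\im\tau\le\im u\le\frac12\im\tau+\im\sigma$. Thus, with $L=O(1+|\im u|)$,
\[
f(u)=\sum_{j=1}^{L}g(u-j\sigma)+O(1)\quad\text{above the strip},\qquad
f(u)=-\sum_{j=0}^{L-1}g(u+j\sigma)+O(1)\quad\text{below it}.
\]

For small $\kappa>0$ the function $g_\kappa=\max\{g,\log\kappa\}$ is continuous, and its mean tends to zero with $\kappa$. By unique ergodicity, its averages over $L$ consecutive points converge to that mean uniformly. Since $g\le g_\kappa$, this proves the bound above the strip.

Below the strip we must also bound the sum of $g_\kappa-g$. This function is at most $\log^+(C\kappa/s)$ at a point whose distance from the lattice is $s$. By separation, for $k\ge2$ the $k$-th closest of the $L$ points has $s\ge C^{-1}(k/L)^{1/2}$. Together these points contribute $O(\kappa^2L)$. The closest point contributes only if $s<C\kappa$. Its imaginary part is less than $\frac12\im\tau$, so for small $\kappa$ the nearby lattice point lies in $\Z-\Z_{\ge0}\tau$. Then $s\ge\dist(u,P)$, and the contribution is at most $\log^+(1/\dist(u,P))$.
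\end{proof}

A \emph{basis} is a set $B$ of $n$ indices whose weights are linearly independent. Write $\det B$ for the determinant of these weights, and $\cone(B)$ for the closed cone that they generate. Let $P_B\subset\C^n/\Z^n$ be the set of points where all factors of $\Phi$ with $i\in B$ have poles. For generic parameters these poles are simple, and by (G2) no other factor has a zero or a pole there. For $z\in P_B$ put
\[
\Res_z\Phi=\lim_{\zeta\to0}\Phi(z+\zeta)\prod_{i\in B}(w_i\cdot\zeta).
\]
The following expansion is of Jeffrey--Kirwan type \cite{JK}. Its proof is modelled on localisation by the square of a moment map \cite{Par}.

\begin{Lemma}\label{lem:res}
For generic parameters with $\sigma,\tau,t_i\in\HH$, there is an absolutely convergent expansion
\[
\int_{[0,1]^n}\Phi(z)\,dz=\sum_{B:\ \xi\in\cone(B)}\frac{(-2\pi i)^n}{|\det B|}\sum_{z\in P_B}\Res_z\Phi.
\]
\end{Lemma}

\begin{proof}
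\emph{Walls.} Put $y=\im z$. The polar divisors of $\Phi$ lie over the \emph{walls} $H=(i,j,k)$, where $w_i\ne0$ and $j,k\ge0$. The wall $H$ has the equation
\[
w_H\cdot y+b_H=0,\qquad w_H=w_i,\quad b_H=\im(t_i+j\sigma+k\tau)>0.
\]
A ball of radius $L$ about the origin meets $O(L^2)$ walls. By the density in Lemma~\ref{lem:gamma}, the ratio $\im\sigma/\im\tau$ is irrational. With (G2), this shows that walls with a common point have linearly independent normals.

Off the walls, let $\mathcal J(y)=\int_{[0,1]^n+iy}\Phi\,dz$. This function is locally constant. Let $S$ be a set of walls with independent normals, and let $y$ lie on these walls and on no others. Define $\mathcal J_S(y)$ as the alternating sum of $\mathcal J$ over the $2^{|S|}$ chambers adjacent to $y$. The sign of a chamber is the product of the signs of $w_H\cdot y+b_H$ on it, for $H\in S$. Thus $\mathcal J_\varnothing=\mathcal J$. When $y$ crosses a further wall $H$ from its positive to its negative side, $\mathcal J_S$ decreases by $\mathcal J_{S\cup H}$.

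Complete the $w_H\cdot z$, $H\in S$, to a system of $n$ independent integral linear forms. These define a finite covering of tori. Cauchy's theorem in each of the first $|S|$ coordinates shows that $\mathcal J_S(y)$ is $(-2\pi i)^{|S|}$ times a mean value. The mean is taken over the intersection of the polar divisors of $S$ with $\{\im z=y\}$, and the function averaged is $\Phi$ with its singular factors replaced by their residues. For $|S|=n$, the numbers $\mathcal J_S$ are the sums of the corresponding terms in the statement.

\emph{An exact decomposition.} For $v\in\R^n$, let $y_S$ be the orthogonal projection of $v$ onto the intersection of the walls in $S$. Write $y_S-v=\sum_{H\in S}\mu_Hw_H$, and call $S$ \emph{active} if all $\mu_H$ are positive. The empty set is always active. For active $S$ we have $(y_S-v)\cdot y_S=-\sum\mu_Hb_H\le0$, that is,
\begin{equation}\label{ball}
|y_S|^2\le v\cdot y_S.
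\end{equation}
In particular $|y_S|\le|v|$, so only finitely many sets are active. We claim that for $v$ in general position
\begin{equation}\label{decomp}
\mathcal J(0)=\sum_{S\text{ active}}\mathcal J_S(y_S).
\end{equation}

This is true near $v=0$, where only the empty set is active. The right-hand side can change only when $v$ crosses a hyperplane $\Pi_{S,H}=\{v:y_S\in H\}$, where $H\notin S$ and $S\cup H$ has independent normals. On this hyperplane $y_S=y_{S\cup H}$. The coefficient $\mu_H$ for the set $S\cup H$ is a negative multiple of $w_H\cdot y_S+b_H$. Suppose that $y_S$ passes to the negative side of $H$. If $S$ is not active, then neither is $S\cup H$. If $S$ is active, then $S\cup H$ becomes active, and its term makes up exactly for the decrease in $\mathcal J_S$.

For fixed $S$, the hyperplanes $\Pi_{S,H}$ ($H\notin S$) and $\Pi_{S\setminus H,H}$ ($H\in S$) are pairwise distinct. Indeed, the former have normals orthogonal to the weights of $S$, and they differ from each other by general position. The latter have independent normals in the span of those weights. So when $v$ crosses a single hyperplane, the affected terms fall into disjoint pairs as above. This proves \eqref{decomp}.

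\emph{Passage to the limit.} Taking imaginary parts in the first equation of \eqref{bal2}, and using the other balancing conditions, we find
\[
\sum_iE(\im t_i+w_i\cdot y;\im\sigma,\im\tau)-\nu\cdot y
=\text{const}+\Big(\frac{\sum_i(\im x_i)^2w_i}{2\im\sigma\im\tau}-\nu\Big)\cdot y
=\text{const}+\frac{\xi\cdot y}{4\im\sigma\im\tau}.
\]
Let $L\to\infty$. Polynomially many hyperplanes $\Pi_{S,H}$ are formed from the walls that meet the ball of radius $L|\xi|+2$. So we can choose $v$ with $|v+L\xi|\le1$, at distance at least $L^{-C}$ from all of them. Let $S$ be active, and consider a wall that belongs to a factor of $\Phi$ not represented in $S$. The point $y_S$ is at distance at least $L^{-C}$ from this wall. This follows from the choice of $v$ if the normal is independent of those of $S$, and from (G2) otherwise. By Lemma~\ref{lem:gamma}, for any $\delta>0$,
\begin{equation}\label{JS}
|\mathcal J_S(y_S)|\le C_\delta\,L^C\exp\Big(\frac{\pi\,\xi\cdot y_S}{2\im\sigma\im\tau}+\delta|y_S|\Big).
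\end{equation}

Suppose first that $\xi$ is not in the closed cone generated by the weights of $S$. Since $y_S-v$ is in that cone, we have $C^{-1}L\le|y_S|\le CL$. Then \eqref{ball} gives $\xi\cdot y_S\le-C^{-1}L$. There are polynomially many such terms, and by \eqref{JS} their sum tends to zero.

Suppose next that $\xi$ is in the cone. By (G3), $|S|=n$ and $\xi$ is an interior point. Then $y_S$ does not depend on $v$, and $S$ is active for all large $L$. Since every $w_H\cdot y_S$ with $H\in S$ is negative, we have $\xi\cdot y_S\le-C^{-1}|y_S|$. By (G2), the bound \eqref{JS} holds with $1+|y_S|$ in place of $L$. So these terms form an absolutely convergent series, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemma~\ref{lem:generic} we may assume that all $(t,\sigma,\tau)/d_{ml}$ are generic. Write $d=d_{ml}$. The function $\Gamma$ is $1$-periodic in its second and third arguments, so \eqref{FV} gives
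\begin{equation}\label{split}
G\Big(\frac ud;\frac\sigma d,\frac\tau d\Big)
=e\Big({-}\frac{12x^2+4x(1+m\sigma-l\tau)-\sigma^2-\tau^2}{48\sigma\tau}\Big)\,
\frac{\Gamma\big(\frac u\sigma;\frac\tau\sigma,\frac{l\tau-1}\sigma\big)}{\Gamma\big(\frac{u-\sigma}\tau;-\frac{1+m\sigma}\tau,-\frac\sigma\tau\big)}.
\end{equation}
This is a function of $(m,u)$ times a function of $(l,u)$, which settles the case $n=0$. Take the leading coefficient at $u=\sigma+\tau$ and use \eqref{refl}. This shows that $\eta(\sigma/d)\eta(\tau/d)/d$ is a function of $m$ times a function of $l$.

Let $\Phi_{ml}(z)=\prod_iG((t_i+w_i\cdot z)/d;\sigma/d,\tau/d)$. By \eqref{split} and $\sum w_i=0$,
\[
\Phi_{ml}(z)=\Psi(z)\,U_m(z)\,V_l(z),\qquad\Psi(z)=e\Big({-}\frac{\sum_i(x_i+w_i\cdot z)^2}{4\sigma\tau}\Big),
\]
where $U_m$ is $\tau\Z^n$-periodic and $V_l$ is $\sigma\Z^n$-periodic. For $j,k\in\Z^n$, the integer $\sum_i(w_i\cdot j)(w_i\cdot k)$ is even, because it is congruent to $\sum_i(w_i\cdot j)^2(w_i\cdot k)=0$. Hence $\Psi(z+j\sigma+k\tau)\Psi(z)=\Psi(z+j\sigma)\Psi(z+k\tau)$, and
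\begin{equation}\label{fact}
\Phi_{ml}(z+j\sigma+k\tau)=\big[(\Psi U_m)(z+j\sigma)\big]\cdot\big[(\Psi V_l)(z+k\tau)/\Psi(z)\big].
\end{equation}

Lemma~\ref{lem:res}, after rescaling $z$ by $d$, gives
\[
Z_{ml}=\Big(\frac{\eta(\sigma/d)\eta(\tau/d)}d\Big)^n\sum_{B:\ \xi\in\cone(B)}\frac{(-2\pi i)^n}{|\det B|}\sum_z\Res_z\Phi_{ml},
\]
where $z$ runs over the common poles of the factors in $B$, modulo $d\Z^n$. The direction of $\xi$ does not depend on $(m,l)$, so neither does the set of bases.

Let $\Lambda=\Z+\Z\sigma+\Z\tau$. This is a free group of rank three, and $\sigma,\tau,d$ is a basis of it. The set of $z$ with $t_i+w_i\cdot z\in\Lambda$ for all $i\in B$ consists of $|\det B|^3$ cosets of $\Lambda^n$. Fix a representative $z_*$ of one coset, independent of $(m,l)$. Modulo $d\Z^n$, the points of the coset are $z=z_*+j\sigma+k\tau$ with $j,k\in\Z^n$. For $i\in B$ write $t_i+w_i\cdot z_*=n_i\sigma+n_i'\tau+n_i''$ with integer coefficients. Then
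\[
t_i+w_i\cdot z=(n_i-mn_i''+w_i\cdot j)\,\sigma+(n_i'+ln_i''+w_i\cdot k)\,\tau+n_i''d.
\]
The point $z$ is a common pole exactly when all these coefficients of $\sigma$ and of $\tau$ are non-positive. This is a condition on $(m,j)$ together with a condition on $(l,k)$.

When both conditions hold, restrict \eqref{fact} to a fixed general line through $z_*$. The residue is a constant times the product of the leading Laurent coefficients of the two brackets. Thus the coset contributes $\sum_{j,k}X_m(j)Y_l(k)$, for some numbers $X_m(j)$ and $Y_l(k)$. The partial sums over boxes are matrices of rank at most one, and so is their limit. Finally, there are at most $(N')^n$ bases, and $|\det B|\le w_{\max}^n$. The rank is therefore at most $D(Z)$.
\end{proof}

\section{The Cardy lower bound}\label{sec:cardy}

\subsection{Main theorem}

In this section $I\not\equiv0$ is an admissible sum/integral, and $A$, $D$ are given by \eqref{Adef}.

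\begin{Theorem}\label{thm:cardy}
Let $\epsilon_1,\epsilon_2\in\HH$ satisfy $0\le\arg(\epsilon_1/\epsilon_2)<\pi/2$. Let $V\subset\HH^2$ be any neighbourhood of $(\epsilon_1,\epsilon_2)$, and let $\mathcal M$ be any set of $D$ consecutive positive integers. Then
\begin{equation}\label{main}
\liminf_{\beta\to0^+}\ \beta^2\log\ \max_{m\in\mathcal M}\ \sup_{(\epsilon_1',\epsilon_2')\in V}
\Big|I\Big(\frac1m+\frac{\beta\epsilon_1'}{m^2},\ \frac{\beta\epsilon_2'}m\Big)\Big|
\ \ge\ \re\Big({-}\frac{2\pi iA}{\epsilon_1\epsilon_2}\Big).
\end{equation}
\end{Theorem}

In terms of the arguments $(\sigma,\tau)$ of $I$, the exponent in \eqref{main} is $-2\pi iA/\big(m^3(\sigma-\frac1m)\tau\big)$. The proof shows that $D$ can be replaced by the rank $\rho$ of Corollary~\ref{cor:rank}, here and below.

\subsection{Corollaries}

Define
\[
F(\beta)=\sum|\Omega(j_1,j_2)|\,e^{-\beta(j_1+j_2)},\qquad S(J)=\log\sum_{j_1+j_2\le2J}|\Omega(j_1,j_2)|.
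\]

\begin{Corollary}\label{cor:F}
We have $\liminf_{\beta\to0^+}\beta^2\log F(\beta)\ge3\sqrt3\,\pi^3|A|/D^3$.
\end{Corollary}

\begin{proof}
Take $\mathcal M=\{1,\dots,D\}$ and $(\epsilon_1,\epsilon_2)=(D^2\epsilon,D\epsilon)$, where $\epsilon=e^{i\phi}/(2\pi\sin\phi)$. Given $\delta>0$, choose $V$ so small that $|p|,|q|\le e^{-(1-\delta)\beta}$ at all points in \eqref{main}. The exponents are bounded below, so $|I|\le(1+o(1))F((1-\delta)\beta)$ at these points. The right-hand side of \eqref{main} is $-8\pi^3AD^{-3}\sin^2\phi\,\sin2\phi$. Take $\phi=\pi/3$ or $2\pi/3$ according to the sign of $A$, and let $\delta\to0$.
\end{proof}

\begin{Corollary}\label{cor:S}
If $A\ne0$, then $C^{-1}J^{2/3}\le S(J)\le CJ^{2/3}$ for all large $J$, and
\[
\limsup_{J\to\infty}\frac{S(J)}{J^{2/3}}\ge\frac{3\sqrt3\,\pi|A|^{1/3}}D.
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:upper} and Corollary~\ref{cor:F}, there is a $C_0$ with $C_0^{-1}\le\beta^2\log F(\beta)\le C_0$ for small $\beta$. The upper bound follows from $S(J)\le2\beta J+\log F(\beta)$ with $\beta=J^{-1/3}$.

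The terms with $j_1+j_2>2J$ contribute at most $e^{-\beta J}F(\beta/2)$ to $F(\beta)$. This is at most $1$ when $\beta^3=4C_0/J$. For this $\beta$ we get $Ce^{S(J)}\ge F(\beta)-1$, which gives the lower bound.

Finally, suppose that $S(J)\le sJ^{2/3}$ for all large $J$. Then
\[
\log F(\beta)\le(1+o(1))\max_{J>0}\,(sJ^{2/3}-2\beta J)=(1+o(1))\frac{s^3}{27\beta^2}.
\]
Comparison with Corollary~\ref{cor:F} gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cardy}}

We need a lemma of Phragm\'en--Lindel\"of type. It says that in a wide sector, a function that grows slowly cannot be very small.

\begin{Lemma}\label{lem:PL}
Let $\Sigma$ be a closed sector with vertex $0$ and opening $\alpha\in(\pi/2,\pi)$, and let $\mathcal B$ be a closed disc in its interior. There is a constant $C_{\mathcal B}$ with the following property. Let $\delta>0$, and let $f\not\equiv0$ be holomorphic on a connected neighbourhood of $\Sigma\setminus\{0\}$, with $\log|f(\sigma)|\le\delta|\sigma|^2$ for all large $\sigma\in\Sigma$. Then
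\[
\max_{\sigma\in T\mathcal B}\log|f(\sigma)|\ge-C_{\mathcal B}\,\delta\,T^2\qquad\text{for all large }T.
\]
\end{Lemma}

\begin{proof}
We may assume that $\Sigma=\{|\arg\sigma|\le\alpha/2\}$ and that $\mathcal B$ lies in the open unit disc. Replace $f(\sigma)$ by a small multiple of $f(\sigma+1)$, double $\delta$, and shrink $\mathcal B$. Then $f$ is holomorphic on $\Sigma$, and $\log|f|\le\delta|\sigma|^2$ holds throughout $\Sigma$.

Put $\kappa=\pi/\alpha<2$ and $\Sigma_T=\Sigma\cap\{|\sigma|\le T\}$. The harmonic function
\[
h(\sigma)=\frac{\re\sigma^2}{\cos\alpha}+C_1T^{2-\kappa}\re\sigma^\kappa
\]
equals $|\sigma|^2$ on the two rays. If $C_1=C_1(\alpha)$ is large, it is at least $|\sigma|^2$ on the arc, because $\cos\kappa\phi$ is positive between its simple zeros $\phi=\pm\alpha/2$. So $g=\delta h-\log|f|$ is non-negative and superharmonic on $\Sigma_T$.

Fix $\sigma_0>0$ with $f(\sigma_0)\ne0$. Then $g(\sigma_0)=C_1\delta T^2(\sigma_0/T)^\kappa+O(1)$. The harmonic measure of $T\mathcal B$ in $\Sigma_T\setminus T\mathcal B$, seen from $\sigma_0$, is at least $C^{-1}(\sigma_0/T)^\kappa$. This is Hopf's lemma on the half-disc, in the variable $(\sigma/T)^\kappa$. Hence $\min_{T\mathcal B}g\le C\delta T^2+O(T^\kappa)$, where $C$ depends only on $\Sigma$ and $\mathcal B$. Since $|h|\le CT^2$ on $\Sigma_T$, the lemma follows.
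\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cardy}]
Let $M_{ml}$ and $\rho$ be as in Corollary~\ref{cor:rank}. We may shrink $\mathcal M$ to $\rho$ consecutive integers. For an integer $L\ge1$, consider the minor with rows $\{0\}\cup\mathcal M$ and columns $\{0,L+1,\dots,L+\rho\}$. It has size $\rho+1$, so it vanishes. Expansion along column $0$ gives
\begin{equation}\label{laplace}
|M_{00}|\,|\Delta_0|\le\sum_{m\in\mathcal M}|M_{m0}|\,|\Delta_m|.
\end{equation}
The cofactors $\Delta_0$ and $\Delta_m$ involve only the columns $l>L$. By Corollary~\ref{cor:rank}, $\Delta_0\not\equiv0$.

\emph{Choice of $\tau$.} Put $\tau=-\epsilon_2/\epsilon_1$. The right-hand side of \eqref{main} is continuous, so we may move $(\epsilon_1,\epsilon_2)$ slightly inside $V$. We may thus assume that $\pi/2<\arg\tau<\pi$, and that $\tau$ avoids any given countable set. We use this freedom to arrange two things. First, $\Delta_0(\cdot,\tau)\not\equiv0$ for every $L$. Second, the coefficient of the lowest power of $p$ in $I$, which is a non-zero holomorphic function on $\HH$, does not vanish at $\tau$.

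From now on $\tau$ is fixed. The pair $(\sigma,\tau)$ lies in $\U$ exactly when $0<\arg\sigma<\arg\tau$, and this sector contains $\lambda_0=-1/\epsilon_1$. Choose a closed subsector $\Sigma$ of opening greater than $\pi/2$ that has $\lambda_0$ in its interior. All estimates below are for $\sigma\to\infty$ in $\Sigma$.

\emph{The corner entry.} By Lemma~\ref{lem:upper} and the choice of $\tau$, the lowest power of $p$ dominates $I(\sigma,\tau)$. So $\log|I(\sigma,\tau)|=O(|\sigma|)$, and
\begin{equation}\label{corner}
\log|M_{00}|=\re\big(2\pi iA\sigma^2/\tau\big)+O(|\sigma|).
\end{equation}

\emph{The distant columns.} Let $l>L$ and $d=d_{ml}$. By homogeneity, $M_{ml}=e(\cE/d)\,I(\sigma/d,\tau/d)$. If $m\in\mathcal M$, then $\cE/d=O(|\sigma|)$, and
\[
\im\frac\sigma d=\frac1{m^2}\im\frac{l\tau-1}\sigma+O(|\sigma|^{-2}),\qquad
\im\frac\tau d=\frac1m\im\frac\tau\sigma+O(|\sigma|^{-2}).
\]
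Both quantities tend to zero. For large $\sigma$ they are at least $l/(C|\sigma|)$ and $1/(C|\sigma|)$ respectively, with $C$ independent of $l$. So \eqref{upper} gives $\log|M_{ml}|\le C|\sigma|^2/l$ for large $\sigma$.

If $m=0$, then $d=1-l\tau$ is constant, $\im(\sigma/d)\to\infty$, and \eqref{upper} is $O(|\sigma|)$. Also $|\cE/d|\le C|\sigma|^2/l$. So the same bound holds for $M_{0l}$. Consequently
\begin{equation}\label{cof}
\log|\Delta_m|\le C|\sigma|^2/L\qquad\text{for }m\in\{0\}\cup\mathcal M\text{ and large }\sigma\in\Sigma.
\end{equation}
How large $\sigma$ must be depends on $L$, but $C$ does not.

\emph{Conclusion.} Let $\mathcal B$ be a small closed disc about $\lambda_0$. Apply Lemma~\ref{lem:PL} to $\Delta_0$, with $T=1/\beta$. For every small $\beta$ it gives a point $\lambda\in\mathcal B$ with $\beta^2\log|\Delta_0(\lambda/\beta,\tau)|\ge-C/L$. Insert this, \eqref{corner} and \eqref{cof} into \eqref{laplace}. We obtain
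\begin{equation}\label{almost}
\beta^2\log\max_{m\in\mathcal M}|M_{m0}(\lambda/\beta,\tau)|\ge\min_{\lambda'\in\mathcal B}\re\big(2\pi iA\lambda'^2/\tau\big)-\frac CL-o(1),
\end{equation}
where $C$ depends on $\mathcal B$ but not on $L$. Now
\[
T_{m0}(\lambda/\beta,\tau)=\Big(\frac1m+\frac{\beta\epsilon_1'}{m^2},\ \frac{\beta\epsilon_2'}m\Big),\qquad
\epsilon_1'=-\frac1{\lambda+\beta/m},\qquad\epsilon_2'=-\tau\epsilon_1'.
\]
If $\mathcal B$ and $\beta$ are small, then $(\epsilon_1',\epsilon_2')\in V$. The factor $e(\cE/d_{m0})$ has modulus $e^{O(1/\beta)}$, so it does not affect \eqref{almost}. Let $\beta\to0$, then let $L\to\infty$, and then shrink $\mathcal B$ to $\lambda_0$. Since $\lambda_0^2/\tau=-1/(\epsilon_1\epsilon_2)$, this proves \eqref{main}.
\end{proof}

\section{Application to supersymmetric gauge theories}\label{sec:susy}

\subsection{The lens index}

Let the gauge group be compact, connected and simply connected, with rank $n$ and Weyl group $W$. For $r=1$ this covers all connected semisimple groups, since the index does not depend on the global form. Identify the weight lattice with $\Z^n$.

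List the weights $w_i$ of all chiral multiplets, together with their real $R$-charges $R_i$. We assume $0<R_i<2$, the usual condition for the index to be a convergent power series. We also allow a discrete flavour holonomy, given by integer charges $f_i$ that are constant on each irreducible multiplet. Add the roots to the list, with $R_i=2$ and $f_i=0$, and let $N$ be the length of the whole list. The theory is \emph{anomaly-free} if
\begin{equation}\label{anom}
\sum_i(w_i\cdot z)^3=\sum_i(R_i-1)(w_i\cdot z)^2=\sum_if_i(w_i\cdot z)^2=0.
\end{equation}
Any superpotential of $R$-charge two is allowed, since it does not enter the index. The central charges of the chosen $R$-symmetry are $a=\frac3{32}(3\operatorname{Tr}R^3-\operatorname{Tr}R)$ and $c=\frac1{32}(9\operatorname{Tr}R^3-5\operatorname{Tr}R)$. Thus
\begin{equation}\label{ac}
3c-2a=\frac9{32}\sum_i\big((R_i-1)^3-(R_i-1)\big).
\end{equation}

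The lens elliptic gamma function is $r$-periodic in its integer argument $h$. For $0\le h<r$, in the normalisation of \cite{KY}, it can be written as
\begin{equation}\label{lensgamma}
\Gamma_r(u,h)=e\Big(\frac{h(h-r)}{2r}\,x+\frac{h(h-r)(2h-r)}{12r}(\sigma-\tau-1)\Big)
\prod_{\substack{0\le j,k<r\\ j-k\equiv h\ (r)}}\Gamma(u+j\sigma+k\tau;r\sigma,r\tau),
\end{equation}
where $x=u-(\sigma+\tau)/2$. It satisfies $\Gamma_r(u,h)\Gamma_r(\sigma+\tau-u,-h)=1$, so the vector multiplet can be written in the same form as the chiral multiplets. With $t_i=R_i(\sigma+\tau)/2$, the lens index \cite{BNY,KY,RW} is
\begin{equation}\label{lensindex}
\cI_r(\sigma,\tau)=\frac{(p^r;p^r)_\infty^n(q^r;q^r)_\infty^n}{|W|}\sum_{y\in(\Z/r)^n}\int_{[0,1]^n}\prod_{i=1}^N\Gamma_r(t_i+w_i\cdot z,\,f_i+w_i\cdot y)\,dz.
\end{equation}
The continuous flavour fugacities have been set to one. Restoring them can only increase the sum of the absolute values of the coefficients. The index $\cI_1$ has constant term $1$.

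\begin{Lemma}\label{lem:lens}
As a function of $(r\sigma,r\tau)$, the lens index of an anomaly-free theory is an admissible sum/integral, with
\[
A=\frac{2(3c-2a)}{27r^2},\qquad D=D_r:=r^n\big((rN+3n(n+1))\,w_{\max}^3\big)^n.
\]
\end{Lemma}

\begin{proof}
Put $j'=j-\frac{r-1}2$ and $k'=k-\frac{r-1}2$. Summing over the $r$ pairs in \eqref{lensgamma}, we have
\[
\sum j'k'=\frac{r(r^2-1)}{12}+\frac{rh(h-r)}2,\qquad\sum j'^2k'=-\sum j'k'^2=\frac{rh(h-r)(2h-r)}6.
\]
It follows that
\begin{equation}\label{Esum}
\sum E(u+j\sigma+k\tau;r\sigma,r\tau)=E_r(u)+\frac{h(h-r)}{2r}\,x+\frac{h(h-r)(2h-r)}{12r}(\sigma-\tau),
\end{equation}
where $E_r(u)=E(u;\sigma,\tau)/r+(r^2-1)x/(12r)$. So, up to a constant root of unity, $\Gamma_r(u,h)$ equals $e(-E_r(u))\prod G(u+j\sigma+k\tau;r\sigma,r\tau)$.

The weights of any representation of a semisimple group add up to zero. With \eqref{anom}, this gives \eqref{bal1}, and it shows that $\sum_iE_r(t_i+w_i\cdot z)$ does not depend on $z$. Hence \eqref{lensindex} has the form \eqref{Idef}, with
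\[
\cE=\sum_iE_r(t_i)+\frac{nr(\sigma+\tau)}{24},
\]
and with one integral of $rN$ factors for each $y$. The constants $\alpha$ and $\alpha'$ of these factors are $(R_i/2+j)/r$ and $(R_i/2+k)/r$, which lie in $(0,1]$. By \eqref{Esum}, each Casimir exponent differs from $\cE$ by a real linear form.

By \eqref{Esum} again, \eqref{bal3} holds with $\nu=\sum_iw_ih_i(h_i-r)/(2r)$, where $h_i$ is the residue of $f_i+w_i\cdot y$ modulo $r$. We must check that $\nu\in\Z^n$. The number $h(h-r)/(2r)$ changes by an integer under $h\to h+r$, so we may instead take $h_i=f_i+w_i\cdot y$. Then $\sum w_ih_i^2=0$ by \eqref{anom} and semisimplicity. Consequently $\sum w_ih_i\in2\Z^n$, and $\nu\in\Z^n$.

Finally, the leading term of $\cE$ as $\sigma\to\infty$ is $\sum_i((R_i-1)^3-(R_i-1))\,\sigma^2/(48r\tau)$. By \eqref{ac} this equals $A(r\sigma)^2/(r\tau)$.
\end{proof}

\subsection{Growth of the index}

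Write $\cI_r=\sum\Omega(j_1,j_2)p^{j_1}q^{j_2}$ and $S_r(J)=\log\sum_{j_1+j_2\le2J}|\Omega(j_1,j_2)|$.

\begin{Theorem}\label{thm:gauge}
Consider an anomaly-free gauge theory as above, with $3c\ne2a$.
\begin{enumerate}
\item[{\rm(i)}] For $\epsilon_1,\epsilon_2$ and $V$ as in Theorem~\ref{thm:cardy}, and any set $\mathcal M$ of $D_1$ consecutive positive integers,
\[
\liminf_{\beta\to0^+}\beta^2\log\max_{m\in\mathcal M}\sup_{(\epsilon_1',\epsilon_2')\in V}\Big|\cI_1\Big(\frac1m+\frac{\beta\epsilon_1'}{m^2},\frac{\beta\epsilon_2'}m\Big)\Big|
\ge\re\Big({-}\frac{4\pi i\,(3c-2a)}{27\,\epsilon_1\epsilon_2}\Big).
\]
\item[{\rm(ii)}] For every $r$ with $\cI_r\not\equiv0$, there is a $C$ such that $C^{-1}J^{2/3}\le S_r(J)\le CJ^{2/3}$ for all large $J$. Moreover,
\[
\limsup_{J\to\infty}\frac{S_r(J)}{S_{\rm Cardy}(J)}\ge\frac1{r^{4/3}D_r}.
\]
\item[{\rm(iii)}] For $r=1$, part {\rm(ii)} remains true if the sum defining $S_1$ is restricted to the positive coefficients, or to the negative ones.
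\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:lens} and Theorem~\ref{thm:cardy}. Part (ii) follows from Lemma~\ref{lem:lens} and Corollary~\ref{cor:S}, where $J$ is replaced by $J/r$ because the nomes are $p^r$ and $q^r$.

For (iii), take $\sigma=\tau=i\beta/(2\pi)$. For real $u$ and $0<R<2$,
\[
\log|\Gamma(R\tau+u;\tau,\tau)|=\sum_{k\ge1}\frac{\cos(2\pi ku)\,\sinh((1-R)k\beta)}{2k\sinh^2(k\beta/2)}=O(1/\beta).
\]
A pair of opposite roots contributes $\theta(u;\tau)\theta(-u;\tau)$, whose modulus is at most $e^{C/\beta}$. So $|\cI_1|\le e^{C/\beta}$ at this point. By Corollary~\ref{cor:F}, the positive and the negative coefficients therefore each contribute $(\frac12+o(1))F(\beta)$ to $F(\beta)$. The proof of Corollary~\ref{cor:S} applies to each part.
\end{proof}

By \eqref{ac}, we have $3c>2a$ whenever all chiral multiplets have $R_i\le1$ and at least one has $R_i<1$. For ${\rm SU}(N_c)$ with $N_f>N_c$ flavours, whose lens index is the $A_n$ sum/integral of \cite{KY}, one finds $3c-2a=\frac9{16}N_c^2(1-N_c^2/N_f^2)$. The theorem applies equally to exceptional groups, to spinor matter, and to chiral quivers.

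\begin{Remark}
Some hypothesis on the anomalies is needed. A chiral multiplet with $R=1$ has $3c=2a$, and its index is $1$. It is also essential that $p$ and $q$ are independent. A single chiral multiplet with $R=\frac12$ has $3c\ne2a$, but at $p=q$ its index is $1/(q^{1/2};q)_\infty$, whose entropy has order $J^{1/2}$.
\end{Remark}

It remains open for which theories the order $m=1$ already satisfies the bound in Theorem~\ref{thm:gauge}(i). For any such theory, the proofs of Corollaries~\ref{cor:F} and~\ref{cor:S} give the entropy bound for $r=1$ without the factor $1/D_1$.

\begin{thebibliography}{99}\small
\bibitem{AFS} A.~Amariti, M.~Fazzi, A.~Segati, Expanding on the Cardy-like limit of the superconformal index of 4d $\cN=1$ ABCD SCFTs, arXiv:2103.15853.
\bibitem{Ard} A.~Arabi Ardehali, The hyperbolic asymptotics of elliptic hypergeometric integrals arising in supersymmetric gauge theory, arXiv:1712.09933.
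\bibitem{AM} A.~Arabi Ardehali, S.~Murthy, The 4d superconformal index near roots of unity and 3d Chern--Simons theory, arXiv:2104.02051.
\bibitem{ACM} B.~Assel, D.~Cassani, D.~Martelli, Localization on Hopf surfaces, arXiv:1405.5144.
\bibitem{BNY} F.~Benini, T.~Nishioka, M.~Yamazaki, 4d index to 3d index and 2d TQFT, arXiv:1109.0283.
\bibitem{CB} A.~Cabo-Bizet, On the 4d superconformal index near roots of unity: bulk and localized contributions, arXiv:2111.14941.
\bibitem{CCMM} A.~Cabo-Bizet, D.~Cassani, D.~Martelli, S.~Murthy, The asymptotic growth of states of the 4d $\cN=1$ superconformal index, arXiv:1904.05865.
\bibitem{CK} D.~Cassani, Z.~Komargodski, EFT and the SUSY index on the 2nd sheet, arXiv:2104.01464.
\bibitem{CKKN} S.~Choi, J.~Kim, S.~Kim, J.~Nahmgoong, Large AdS black holes from QFT, arXiv:1810.12067.
\bibitem{DH} L.~Di Pietro, M.~Honda, Cardy formula for 4d SUSY theories and localization, arXiv:1611.00380.
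\bibitem{DK} L.~Di Pietro, Z.~Komargodski, Cardy formulae for SUSY theories in $d=4$ and $d=6$, arXiv:1407.6061.
\bibitem{DO} F.A.~Dolan, H.~Osborn, Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $\cN=1$ dual theories, arXiv:0801.4947.
\bibitem{FV} G.~Felder, A.~Varchenko, The elliptic gamma function and ${\rm SL}(3,\Z)\ltimes\Z^3$, \emph{Adv. Math.} \textbf{156} (2000), 44--76, math/9907061.
\bibitem{Gad} A.~Gadde, Modularity of supersymmetric partition functions, arXiv:2004.13490.
\bibitem{HM} D.M.~Hofman, J.~Maldacena, Conformal collider physics: energy and charge correlations, arXiv:0803.1467.
\bibitem{JK} L.C.~Jeffrey, F.C.~Kirwan, Localization for nonabelian group actions, \emph{Topology} \textbf{34} (1995), 291--327.
\bibitem{JLLL} V.~Jejjala, Y.~Lei, S.~van Leuven, W.~Li, Modular factorization of superconformal indices, arXiv:2210.17551.
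\bibitem{KY} A.P.~Kels, M.~Yamazaki, Elliptic hypergeometric sum/integral transformations and supersymmetric lens index, \emph{SIGMA} \textbf{14} (2018), 013, arXiv:1704.03159.
\bibitem{KKS} J.~Kim, S.~Kim, J.~Song, A 4d $\cN=1$ Cardy formula, arXiv:1904.03455.
\bibitem{KMMR} J.~Kinney, J.~Maldacena, S.~Minwalla, S.~Raju, An index for 4 dimensional super conformal theories, hep-th/0510251.
\bibitem{KrS} D.I.~Krotkov, V.P.~Spiridonov, Infinite elliptic hypergeometric series: convergence and difference equations, arXiv:2307.08002.
\bibitem{NP} F.~Nieri, S.~Pasquetti, Factorisation and holomorphic blocks in 4d, arXiv:1507.00261.
\bibitem{Par} P.-E.~Paradan, The moment map and equivariant cohomology with generalized coefficients, \emph{Topology} \textbf{39} (2000), 401--444.
\bibitem{Pee} W.~Peelaers, Higgs branch localization of $\cN=1$ theories on $S^3\times S^1$, arXiv:1403.2711.
\bibitem{RainsL} E.M.~Rains, Limits of elliptic hypergeometric integrals, math/0607093.
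\bibitem{RainsT} E.M.~Rains, Transformations of elliptic hypergeometric integrals, \emph{Ann. of Math.} \textbf{171} (2010), 169--243.
\bibitem{RW} S.S.~Razamat, B.~Willett, Global properties of supersymmetric theories and the lens space, arXiv:1307.4381.
\bibitem{Rom} C.~R\"omelsberger, Counting chiral primaries in $\cN=1$, $d=4$ superconformal field theories, hep-th/0510060.
\bibitem{Rui} S.N.M.~Ruijsenaars, First order analytic difference equations and integrable quantum systems, \emph{J.~Math. Phys.} \textbf{38} (1997), 1069--1146.
\bibitem{Spi} V.P.~Spiridonov, On the elliptic beta function, \emph{Russian Math. Surveys} \textbf{56} (2001), 185--186.
\bibitem{SpiS} V.P.~Spiridonov, Elliptic hypergeometric functions: integrals versus series, arXiv:2412.12673.
\bibitem{SV} V.P.~Spiridonov, G.S.~Vartanov, Elliptic hypergeometric integrals and 't~Hooft anomaly matching conditions, arXiv:1203.5677.
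\bibitem{Yos} Y.~Yoshida, Factorization of 4d $\cN=1$ superconformal index, arXiv:1403.0891.
\end{thebibliography}

\end{document}
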